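\documentclass[aps,onecolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Molecular Ground States and Energies via Ancilla-Free\\ Quantum Imaginary Time Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imaginary time evolution (ITE) drives a trial state to the ground state, but it is not unitary. Existing quantum versions (QITE) rely on ancillary qubits, on an ansatz without a general accuracy guarantee, or on exponentially deep circuits. We construct a deterministic QITE circuit with no ancillary qubit and no controlled time evolution. Its parameters follow in closed form from one batch of measurements. For any molecule, it prepares the state at imaginary time $\tau$ to error $\eps$ with a total evolution time $O(\tau/[p\ln(e/p)]+\tau\ln(1/\eps))$, where $p$ is the norm of the unnormalized state. The ground state takes a time $6\Lambda/\gamma+O(\Delta^{-1}\ln(1/\eps))$, where $\gamma$ is the initial overlap, $\Delta$ is the gap, and $\Lambda\le1/\Delta$ is a weighted inverse excitation energy. Both leading terms are optimal for circuits that access one system register through time evolution and the trial state, even if ancillas are allowed. Without calibration, the same ansatz determines the ground state energy to precision $\eps_E$ in a total time $\tilde O(1/(\gamma\eps_E))$. The active-space ground states of H$_2$ and LiH are obtained exactly on two qubits. All results are analytical.
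\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The electronic ground state of a molecule is a standard target for quantum computers. Quantum phase estimation~\cite{Aspuru} and spectral filtering~\cite{LT20,DLT} reach it with a guarantee, but they consume ancillary qubits and controlled operations. The variational quantum eigensolver~\cite{Peruzzo} needs neither, but its accuracy depends on the ansatz and the optimizer. The cost of the guaranteed methods is now well understood. For an initial overlap $\gamma$ and a gap $\Delta$, the optimal total evolution time at constant failure probability is $\Theta(1/(\gamma\Delta))$ for the state and $\Theta(1/(\gamma\eps_E))$ for the energy at precision $\eps_E$~\cite{JW,SdW,JSWW,Chen}. Up to logarithms, the optimal energy scaling is reached with three ancillas, and $\tilde O(1/(\gamma^2\eps_E))$ is reached with one~\cite{DLT}. Controlled evolution can be traded for a second system register~\cite{Patel}. With no extra qubit, the best guarantee that we know is $\tilde O(1/(\gamma^4\eps_E))$. It comes from processing a time series~\cite{LT22} that is measured against a reference state~\cite{Lu,Cortes}.

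Quantum imaginary time evolution (QITE) faces a similar choice. Unitary fitting on local domains is efficient when correlations are short ranged~\cite{Motta}. Variational QITE~\cite{McArdle} solves McLachlan's equations at every step, and is only as accurate as its ansatz. Zong \textit{et al.}~\cite{Zong} realized this method for H$_2$ and LiH on three or four superconducting qubits, one of them an ancilla, and observed convergence in four iterations. They used a cluster mean-field (CMF) approximation to save a qubit, and left the feasibility for general models open. Filtering versions of QITE are rigorous, but use ancillas together with post-selection or amplitude amplification~\cite{Silva,LCHS,LowSomma}. Double-bracket QITE is rigorous, deterministic and ancilla-free, but its depth grows as $3^k$ with the number of steps $k$~\cite{Gluza}. Its extension to general polynomials uses measured parameters and has a depth bound that is superexponential in the degree~\cite{Suzuki}. A recent variant shortens the circuit at the price of one ancilla and an exponentially decaying success probability~\cite{Kolotouros}.

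In this work, we show that QITE can be rigorous, deterministic, ancilla-free and of optimal duration at once. Our ansatz alternates uncontrolled time evolution with rotations between the vacuum and the Hartree-Fock state, and its angles obey an explicit recursion. We obtain three results. First, the ansatz prepares the ITE state of any molecule without variational iterations, in the time given by Eqs.~(\ref{eq_T1}) and (\ref{eq_T1w}). Second, it prepares the ground state in the time given by Eq.~(\ref{eq_T2}), in which the worst-case factor $1/\Delta$ is replaced by a weighted average $\Lambda$. Equations~(\ref{eq_low}) and (\ref{eq_sharp}) determine the optimal time for each individual Hamiltonian, including its leading constant. These two results concern the circuit that runs after a calibration of polynomial cost. Third, without calibration the ansatz determines the energy at the total cost of Eq.~(\ref{eq_T3}), which lowers the ancilla-free overlap dependence from $\gamma^{-4}$ to $\gamma^{-1}$. The preparation times also hold, up to a constant factor, for an arbitrary Hamiltonian with only the gates of double-bracket QITE (Appendix~\ref{appE}). The exponential depth is therefore not inherent to those gates.

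\section{Method of QITE}\label{sec2}
Consider a molecular Hamiltonian $H$ on $N$ qubits, in the Jordan-Wigner or Bravyi-Kitaev encoding. We expand the Hartree-Fock state as $\ket\psi=\sum_j\alpha_j\ket{\phi_j}$, in which $\alpha_j>0$ and the $\ket{\phi_j}$ are normalized eigenstates with distinct energies $E_0<E_1<\cdots$. Levels that do not overlap $\ket\psi$ play no role, and we assume that $\ket{\phi_0}$ is the desired ground state. We write $\gamma=\alpha_0$ and $\Delta=E_1-E_0$. The origin of energy is chosen such that $0\le E_j\le W$, with $W$ known. The ITE state is
\begin{equation}
\ket{\Psi(\tau)}=p^{-1}e^{-\tau H}\ket\psi,\qquad p=\|e^{-\tau H}\ket\psi\|\le1 .
\end{equation}
Errors of states are measured in the vector norm. As in Refs.~\cite{DLT,Patel,Gluza}, real-time evolution is treated as an exact primitive. The cost $T$ is the sum of the absolute durations of all evolutions. All constants in $O(\cdot)$ are absolute, and $\tilde O(\cdot)$ hides logarithms.

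The ITE state is a linear combination of the real-time states $\ket{\psi_t}=e^{-iHt}\ket\psi$~\cite{LCHS}. We use a kernel of the type introduced by Low and Somma~\cite{LowSomma},
\begin{equation}
K(s)=\frac4\pi\,\frac{\exp[1-is-(s^2+1)/(4b)]}{(1-is)(1+is)^3},\qquad
\ket y=\sum_{|kh|\le2b}hK(kh)\ket{\psi_{kh\tau}},
\label{eq_kernel}
\end{equation}
with integers $k$, a parameter $b\ge1$, and $h=1/(\tau W+b)$. Appendix~\ref{appA} shows that $\|\ket y-e^{-\tau H}\ket\psi\|=O(e^{-b})$. For $0<\eps<1$, we choose $b=\ln(1/(p\eps))+O(1)$ such that this error is at most $p\eps/4$. Then $\|y\|\ge p/2$, and $\ket y/\|y\|$ is within $\eps/2$ of $\ket{\Psi(\tau)}$.

The cost of our circuit is governed by the partial sums of Eq.~(\ref{eq_kernel}). We define
\begin{equation}
u_k=\frac{hK(kh)}{2\|y\|},\qquad \Lambda_\tau=\|(H+1/\tau)^{-1}\ket\psi\|,\qquad \rho=\frac{\Lambda_\tau}{\tau p},
\end{equation}
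in which $\rho\ge1$ because $(1+x)^{-1}\ge e^{-x}$. Appendix~\ref{appA} also shows that $\sum_k|u_k|=O(1/p)$, and that
\begin{equation}
\Big\|\sum_{k\in\mathcal I}u_k\ket{\psi_{kh\tau}}\Big\|\le\frac{C_1\rho}{(1+s_0)^3}
\label{eq_interval}
\end{equation}
for every set $\mathcal I$ of consecutive indices on which $|kh|\ge s_0\ge0$. Here $C_1\ge1$ is an absolute constant.

\section{Ansatz without ancillary qubits}\label{sec3}
Because $H$ conserves the electron number, the vacuum $\ket\vac=\ket{0\cdots0}$ is an eigenstate orthogonal to every $\ket{\psi_t}$. By a \emph{rotation} we mean a unitary that acts on the span of $\ket\vac$ and $\ket\psi$ and is the identity elsewhere. Both are computational basis states, so a rotation takes $O(N^2)$ one- and two-qubit gates and no ancilla~\cite{Barenco}. The known phase of the vacuum can be cancelled by rotations, and we set $H\ket\vac=0$. The ansatz is
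\begin{equation}
V=e^{-iHt_n}R_n\,e^{-iH(t_{n-1}-t_n)}R_{n-1}\cdots e^{-iH(t_1-t_2)}R_1 ,
\label{eq_ansatz}
\end{equation}
with rotations $R_k$. Its duration is $\sum_k|t_k-t_{k+1}|$, with $t_{n+1}=0$. Equivalently, $V\ket\vac=\tilde R_n\cdots\tilde R_1\ket\vac$, in which $\tilde R_k=e^{-iHt_k}R_ke^{iHt_k}$ acts on the span of $\ket\vac$ and $\ket{\psi_{t_k}}$.

A \emph{schedule} is an ordered list of pairs $(c_k,t_k)$, with partial sums $\ket{x_k}=\sum_{j\le k}c_j\ket{\psi_{t_j}}$. The central property of the ansatz is that rotations can be chosen to give exactly
\begin{equation}
V\ket\vac=\sqrt{1-\|x_n\|^2}\,\ket\vac+\ket{x_n},\qquad\text{provided that }\|x_k\|\le1\text{ for all }k .
\label{eq_synth}
\end{equation}
To prove this, let $\mu(t)=\langle\psi|\psi_t\rangle$, $a_k=\sqrt{1-\|x_k\|^2}$ and $\beta_k=\langle\psi_{t_k}|x_{k-1}\rangle$. Expanding $\|x_k\|^2$, we find
\begin{equation}
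\beta_k=\sum_{j<k}c_j\,\mu(t_j-t_k),\qquad a_k^2+|\beta_k+c_k|^2=a_{k-1}^2+|\beta_k|^2,\qquad a_0=1 .
\label{eq_rec}
\end{equation}
The states $a_{k-1}\ket\vac+\ket{x_{k-1}}$ and $a_k\ket\vac+\ket{x_k}$ agree outside the plane of $\tilde R_k$. Inside it, their coordinates are $(a_{k-1},\beta_k)$ and $(a_k,\beta_k+c_k)$, which have equal length. The first is mapped to the second by the $SU(2)$ matrix
\begin{equation}
R_k=\mathcal M(a_k,\beta_k+c_k)\,\mathcal M(a_{k-1},\beta_k)^{-1},\qquad
\mathcal M(a,\beta)=\begin{pmatrix}a&-\beta^*\\ \beta&a\end{pmatrix},
\label{eq_R}
\end{equation}
or by the identity if the length is zero. Equation~(\ref{eq_synth}) follows by induction. The same norm balance is used to design pulses that emit a photon of prescribed shape~\cite{Vasilev}. Here the emitted states are not orthogonal, and $\beta_k$ accounts for their reabsorption.

We usually leave some slack by aiming at $\|x_n\|=1/2$, and finish with one step of amplitude amplification~\cite{Brassard}. Let $S=I-2\ket\vac\bra\vac$, which is itself a rotation. If $V\ket\vac=\cos\vartheta\ket\vac+\sin\vartheta\ket\chi$ with a unit vector $\ket\chi\perp\ket\vac$, then up to a sign
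\begin{equation}
(VSV^\dag S)^rV\ket\vac=\cos[(2r+1)\vartheta]\ket\vac+\sin[(2r+1)\vartheta]\ket\chi .
\label{eq_aa}
\end{equation}
For $\vartheta=\pi/6$ and $r=1$, the output is exactly $\ket\chi$ and the duration is tripled. As a function of $\ket v=V\ket\vac$, this output equals $S\ket v-2\ket v\bra vS\ket v$. An error in $\ket v$ therefore grows by at most a factor of $7$.

The angles depend only on the schedule and on $\mu(t)$, which is measured by a known ancilla-free interference experiment~\cite{Lu,Cortes}. We prepare $(\ket\vac+\ket\psi)/\sqrt2$, evolve for a time $t$, and apply a second rotation to detect the states $(\ket\vac\pm e^{i\varphi}\ket\psi)/\sqrt2$. The two probabilities differ by $\mathrm{Re}[e^{-i\varphi}\mu(t)]$.

The recursion involves no inversion of an overlap matrix, and it is stable. Suppose that $\|x_k\|\le3/4$ for all $k$, and put $C=\max(1,\sum_k|c_k|)$. If each $\mu(t_j-t_k)$ is known within $\eta\le1/(8C^2)$, the circuit $\hat V$ computed from these estimates satisfies
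\begin{equation}
\|\hat V\ket\vac-V\ket\vac\|\le6C^2\eta ,
\label{eq_stab}
\end{equation}
independently of the number of layers (see Appendix~\ref{appB}).

\section{Results for molecules}\label{sec4}

\subsection{Imaginary Time State}\label{sec41}
We first arrange the terms $u_k\ket{\psi_{kh\tau}}$ into a schedule with small partial sums. The terms with large weight are delivered in many small portions, while those at long times are visited rarely. With ancillas, a related saving on long evolutions has been obtained from transducers~\cite{JSWW}.

Let $m=4^J$ be the smallest power of four with $m\ge48C_1\rho$. For $0\le j<J$, shell $j$ contains the indices of Eq.~(\ref{eq_kernel}) with $2^j\le1+|kh|<2^{j+1}$. Shell $J$ contains all remaining indices. The schedule has rounds $r=1,\dots,m$. In round $r$, we sweep through every shell $j$ for which $4^j$ divides $r$, and append its pairs $(4^ju_k/m,\,kh\tau)$ in the order of $k$. Shell $j$ is swept $m/4^j$ times, so that $\ket{x_n}=\ket y/(2\|y\|)$.

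Each shell consists of at most two intervals. By Eq.~(\ref{eq_interval}), the sum of $u_k\ket{\psi_{kh\tau}}$ over any initial segment of shell $j$ has norm at most $2C_1\rho\,8^{-j}$. At the start of round $r$, the delivered fraction of this shell lags behind $(r-1)/m$ by less than one sweep. During the round, at most one sweep is added. Every partial sum $\ket x$ in round $r$ thus obeys
\begin{equation}
\Big\|\ket x-\frac{r-1}m\ket{x_n}\Big\|\le\sum_{j=0}^J2\,\frac{4^j}m\,2C_1\rho\,8^{-j}\le\frac{8C_1\rho}m\le\frac16 ,
\end{equation}
and has norm at most $2/3$. Equations~(\ref{eq_synth}) and (\ref{eq_aa}) then produce $\ket y/\|y\|$ exactly.

A sweep of shell $j<J$ that starts and ends at $t=0$ takes a time of at most $2^{j+3}\tau$. The single sweep of shell $J$ takes at most $8b\tau$. The duration of $V$ is therefore at most $(16m+8b)\tau$. We conclude that, for every molecule and every $\tau>0$, the circuit prepares $\ket{\Psi(\tau)}$ deterministically to error $\eps$ in a time
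\begin{equation}
T=O\Big(\frac{\Lambda_\tau}p+\tau\ln\frac e{p\eps}\Big),
\label{eq_T1}
\end{equation}
with $O((\rho+b)(\tau W+b))$ rotations.

This bound can be expressed through $p$ alone. Put $x_0=\frac12\ln(1/p)$. Since $\sum_j\alpha_j^2e^{-2\tau E_j}=p^2$, the levels with $\tau E_j<x_0$ have total weight at most $p$. Hence $\Lambda_\tau^2\le\tau^2[p+(1+x_0)^{-2}]$, and
\begin{equation}
T=O\Big(\frac\tau{p\ln(e/p)}+\tau\ln\frac1\eps\Big).
\label{eq_T1w}
\end{equation}
For comparison, implementing Eq.~(\ref{eq_kernel}) with an ancillary register and standard amplitude amplification takes a time of order $(\tau/p)\ln(e/(p\eps))$. We show below that the first term of Eq.~(\ref{eq_T1w}) is optimal.

It remains to count the measurements. All time differences are multiples of $h\tau$ and are at most $4b\tau$, so $D=O(b(\tau W+b))$ values of $\mu$ are needed. Errors $\eta$ in these values change the computed $\|y\|^2$ by $O(\eta)$. This rescales all $c_k$ by a common factor $1+O(\eta/p^2)$, which keeps the partial sums below $3/4$ when $\eta/p^2$ is small. By Eq.~(\ref{eq_stab}), the additional output error is $O(\eta/p^2)$, and it suffices to take $\eta$ as a small multiple of $\eps p^2$. Hoeffding's inequality gives $O(\eps^{-2}p^{-4}\ln(D/q))$ shots per value for a failure probability $q\le1/2$. These data are taken once and serve all later preparations. If only a lower bound on $p$ and an upper bound on $\Lambda_\tau$ are known, they replace the exact values in $b$, $m$, $\eta$ and Eq.~(\ref{eq_T1}). The procedure is summarized in Algorithm~1.

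\begin{algorithm}[H]
\caption{Ancilla-free QITE}
\begin{algorithmic}[1]
\State Select $b$, $h$ and $m$
\Comment{from $\tau$, $\eps$, $W$ and bounds on $p$, $\Lambda_\tau$}
\State Measure $\mu(kh\tau)$ for $0<kh\le4b$
\Comment{$\mu(-t)=\mu(t)^*$}
\State Calculate $\|y\|$ and build the schedule $(c_k,t_k)$
\For{$k=1,\dots,n$}
\State Calculate $\beta_k$, $a_k$ and $R_k$
\Comment{Eqs.~(\ref{eq_rec}) and (\ref{eq_R})}
\EndFor
\State Apply $VSV^\dag SV$ to $\ket\vac$
\Comment{no post-selection}
\end{algorithmic}
\end{algorithm}

\subsection{Ground State}\label{sec42}
The limit $\tau\to\infty$ can be prepared directly. In this subsection the circuit is tuned to the molecule, and we put the origin of energy at $E_0$. Let $Q=\sum_{j\ge1}\ket{\phi_j}\bra{\phi_j}$ and
\begin{equation}
\Lambda^2=\|H^{-1}Q\ket\psi\|^2=\sum_{j\ge1}\frac{\alpha_j^2}{(E_j-E_0)^2}\le\frac1{\Delta^2}.
\end{equation}
We have $\Lambda\ll1/\Delta$ when the low excitations carry little weight. The same spectral sum governs quantum search on graphs~\cite{CG}, and Tulsi attained the corresponding search time with an ancilla~\cite{Tulsi}.

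Take $\delta=1/W$, $U=e^{-iH\delta}$ and $t_k=(n-k)\delta$. The vectors $\ket{z_k}=\sum_{j\le k}c_jU^{k-j}\ket\psi$ satisfy $\|z_k\|=\|x_k\|$ and $\ket{z_n}=\ket{x_n}$. We define them for all integers $k$ by padding the coefficients with zeros. We start from $n_0=\lceil2\Lambda/(\gamma\delta)\rceil$ equal coefficients $c_k=1/(2\gamma n_0)$, which give
\begin{equation}
\ket{z_k}=\frac k{2n_0}\ket{\phi_0}+\frac1{2\gamma n_0}\,\frac{1-U^k}{1-U}\,Q\ket\psi,\qquad0\le k\le n_0 .
\end{equation}
Since $|1-e^{-iE_j\delta}|\ge0.95E_j\delta$, the second term has norm below $0.53$. The two terms are orthogonal and the norm is constant after step $n_0$, so $\|z_k\|<3/4$ for all $k$.

Next we replace the coefficients by their moving average over $M=\lceil6/(\delta\Delta)\rceil$ steps. Each new $\ket{z_k}$ is an average of old ones, so the bound $3/4$ is preserved. The schedule grows by $M-1$ steps and the final ground state amplitude remains $1/2$. Each final excited amplitude is multiplied by a factor of modulus at most $2/(0.95M\delta\Delta)<1/e$. After $r$ such averages, $V\ket\vac$ is within $e^{-r}$ of $(\sqrt3\ket\vac+\ket{\phi_0})/2$, and its duration is at most $2\Lambda/\gamma+6r/\Delta$. With Eq.~(\ref{eq_aa}), the ground state is prepared deterministically to error $\eps$ in a time
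\begin{equation}
T\le\frac{6\Lambda}\gamma+\frac{18}\Delta\Big\lceil\ln\frac7\eps\Big\rceil ,
\label{eq_T2}
\end{equation}
with $O(TW)$ rotations. The calibration obeys Eq.~(\ref{eq_stab}) with $C\le1/\gamma$. An error $\eta/T$ in $E_0$ acts as an error of order $\eta$ in $\mu$, and a small relative error in $\gamma$ only rescales the schedule.

We now show that ancillas cannot improve the leading term. Consider one system register that starts in the span of $\ket\vac$ and $\ket\psi$, and any number of ancillas. We allow the gates $e^{-itH\otimes B}$ at cost $|t|$, in which $B$ is a Hermitian ancilla operator with $\|B\|\le1$. At no cost, we allow every joint unitary that reduces to an ancilla unitary when the system is orthogonal to $\ket\vac$ and $\ket\psi$. All gates may be chosen with full knowledge of $H$. This class contains our ansatz, as well as coherent phase estimation, eigenvalue transformation~\cite{DLT} and amplitude amplification on one system register.

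Let $\ket\xi$ be the unit vector along $\ket{\phi_0}-(\gamma/\Lambda^2)H^{-2}Q\ket\psi$. By the definition of $\Lambda$,
\begin{equation}
\langle\xi|\psi\rangle=\langle\xi|\vac\rangle=0,\qquad\|H\ket\xi\|\le\frac\gamma\Lambda,\qquad\arccos\langle\xi|\phi_0\rangle\le\frac\gamma{\Lambda\Delta}.
\label{eq_xi}
\end{equation}
We follow the geodesic distance, on the unit sphere, from the joint state to the set $\mathcal X$ of unit vectors $\ket\xi\otimes\ket{\mathrm{anc}}$. Initially it is $\pi/2$. The free gates map $\mathcal X$ onto itself and leave the distance unchanged. An evolution of duration $|t|$ moves each point of $\mathcal X$ by at most $|t|\gamma/\Lambda$, and thus changes the distance by at most this amount. If the output has ground state probability $\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$, the last relation in Eq.~(\ref{eq_xi}) bounds the final distance by $\pi/2-\vartheta+\gamma/(\Lambda\Delta)$. Therefore, for every $H$ and $\ket\psi$,
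\begin{equation}
T\ge\vartheta\,\frac\Lambda\gamma-\frac1\Delta .
\label{eq_low}
\end{equation}
Conversely, Appendix~\ref{appC} gives an ancilla-free schedule that reaches a ground state amplitude of at least $\sin\vartheta-\eps$ in a time
\begin{equation}
T\le\vartheta\,\frac\Lambda\gamma+\frac8{\eps\Delta}.
\label{eq_sharp}
\end{equation}
For fixed $0<\vartheta<\pi/2$, the minimal time is thus $[\vartheta+o(1)]\Lambda/\gamma$ as $\Lambda\Delta/\gamma\to\infty$, with or without ancillas. For a single excited level and $\vartheta$ close to $\pi/2$, this reproduces the analog search time $\pi/(2\gamma\Delta)$ of Farhi and Gutmann~\cite{FG}.

Equation~(\ref{eq_low}) also limits ITE at finite $\tau$. Take two levels with small $\gamma$ and $\tau\Delta=\ln(\sqrt{1-\gamma^2}/\gamma)$. Then $p=\sqrt2\gamma$, $\Lambda=\sqrt{1-\gamma^2}/\Delta$ and $\langle\phi_0|\Psi(\tau)\rangle=1/\sqrt2$. An error $\eps\le1/5$ requires $\vartheta\ge\pi/6$, and hence $T=\Omega(\tau/[p\ln(e/p)])$ as $p\to0$. This matches Eq.~(\ref{eq_T1w}).

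\subsection{Ground State Energy}\label{sec43}
To determine $E_0$, no calibration and no gap are needed. We return to the convention $0\le E_j\le W$, and let $\gamma$ denote a known lower bound on $\alpha_0$. The idea is to look for a resonance, as in probe-qubit spectroscopy~\cite{Wang}, with the vacuum in place of the probe.

For a frequency $\omega\in[0,W]$ and a width $\sigma\ge\delta=1/W$, we use Eq.~(\ref{eq_ansatz}) with the fixed rotations
\begin{equation}
\tilde R_k=e^{G_k},\qquad G_k=\tfrac12f_ke^{i\omega k\delta}\ket{\psi_{k\delta}}\bra\vac-\mathrm{h.c.},\qquad f_k\propto e^{-k^2\delta^2/(2\sigma^2)},\qquad\sum_{k\in\mathbb Z}f_k=1 ,
\label{eq_pulse}
\end{equation}
applied in decreasing order of $k$. The pulse area is of order one, so first-order perturbation theory cannot resolve a signal of size $\gamma$. Summing all orders in Appendix~\ref{appD}, we obtain
\begin{eqnarray}
|\bra{\phi_j}V\ket\vac|&\le&4\alpha_je^{-\sigma|E_j-\omega|}\quad\text{for all }j,\label{eq_off}\\
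|\bra{\phi_j}V\ket\vac|&\ge&\alpha_j/4\quad\text{if }\sigma|E_j-\omega|\le1 .\label{eq_on}
\end{eqnarray}
Let $\ell=\lceil\ln(180/\gamma)\rceil$. Truncating the Gaussian to a duration $O(\sigma\sqrt\ell)$ changes the state by at most $e^{-\ell}$.

Let $\sin\vartheta$ be the norm of the non-vacuum part of the truncated state. We have $\vartheta\le\sum_k\|G_k\|\le1/2$. One shot applies Eq.~(\ref{eq_aa}) with $r$ drawn uniformly from $\{0,\dots,M-1\}$, $M=\lceil5/\gamma\rceil$, and measures all qubits. It \emph{clicks} if the outcome is not the vacuum. The mean of $\sin^2[(2r+1)\vartheta]$ is at least $1/4$ whenever $M\sin2\vartheta\ge1$~\cite{BBHT}.

If $|E_0-\omega|\le1/\sigma$, then $\sin2\vartheta\ge\sin\vartheta\ge\gamma/5$, and the click probability is at least $1/4$. If $\omega\le E_0-\ell/\sigma$, then $\sin\vartheta\le5e^{-\ell}$, and the click probability is at most $(2M\sin\vartheta)^2\le1/9$. We call $\omega$ \emph{bright} if more than $1/6$ of the shots click. With $O(\ln(1/q'))$ shots, each of these two cases is identified correctly except with probability $q'$.

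Suppose that $E_0\in[E_-,E_-+d]\subseteq[0,W]$. We set $\sigma=2\ell/d$ and test $\omega=E_-+i/\sigma$ for $i=0,\dots,2\ell$. The last grid point not exceeding $E_0$ is bright, and no grid point at or below $E_0-d/2$ is bright. The first bright point $\omega_*$ therefore satisfies $\omega_*\le E_0<\omega_*+d/2$, which halves the interval. This is the search strategy of Refs.~\cite{LT20,DLT} with a different test, and it is listed in Algorithm~2.

\begin{algorithm}[H]
\caption{Ancilla-free determination of $E_0$}
\begin{algorithmic}[1]
\State $E_-=0$, $d=W$, $\ell=\lceil\ln(180/\gamma)\rceil$
\While{$d>\eps_E$}
\State $\sigma=2\ell/d$
\Comment{pulse width}
\State Find the first bright $\omega_*$ among $E_-+i/\sigma$, $i=0,\dots,2\ell$
\Comment{fail if there is none}
\State Update $E_-=\min(\omega_*,E_-+d/2)$, then $d=d/2$
\EndWhile
\State Return $E_-$
\end{algorithmic}
\end{algorithm}

In the $j$th round from the end, $d>2^{j-1}\eps_E$, and we take $q'=2^{-j}q/(2\ell+1)$. This round has at most $2\ell+1$ tests with $O(j+\ln(\ell/q))$ shots each. A shot takes a time $O(\ell^{3/2}/(\gamma d))$. Summing over $j$, we obtain $E_0$ within $\eps_E$, with probability at least $1-q$, in a total time
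\begin{equation}
T=O\Big(\frac{\ell^{5/2}\ln(\ell/q)}{\gamma\,\eps_E}\Big),\qquad\ell=O\Big(\ln\frac e\gamma\Big).
\label{eq_T3}
\end{equation}
This count includes all shots. It is within a power of $\ell$ of the black-box optimum $\Theta(\ln(1/q)/(\gamma\eps_E))$, for which ancillas and controlled evolution are allowed~\cite{JW,SdW}.

Given a lower bound $\Delta$ on the gap, the same pulse prepares the ground state without calibration. We choose $\sigma=\Delta^{-1}[\ln(1/(\gamma\eps))+O(1)]$, find $\omega$ within $1/\sigma$ of $E_0$, and truncate the pulse at an error $O(\gamma\eps)$. By Eqs.~(\ref{eq_off}) and (\ref{eq_on}), the non-vacuum part has norm $\Omega(\gamma)$ and is within $O(\eps)$ of $\ket{\phi_0}$ after normalization, up to a phase. Fixed-point amplification~\cite{Yoder} extracts it with $O(\gamma^{-1}\ln(2/\eps))$ uses of $V$, $V^\dag$ and phase gates on the vacuum. The total time is $\tilde O(1/(\gamma\Delta))$.

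\subsection{Hydrogen and Lithium Hydride Molecules}\label{sec44}
For the two molecules of Ref.~\cite{Zong}, Eq.~(\ref{eq_synth}) gives the exact ground state without amplification. In the schedules below, energies are again measured from $E_0$. For H$_2$, the Hartree-Fock state $\ket{10}$ couples only to $\ket{01}$. We keep this block of the Hamiltonian and use $\ket{00}$ as the vacuum. Then $\ket{\phi_0}=(\ket{\psi_{\pi/\Delta}}+\ket\psi)/(2\gamma)$. The first partial sum has norm $1/(2\gamma)$, so two rotations and one evolution suffice whenever $\gamma\ge1/2$.

The three-qubit LiH Hamiltonian in Table~I of Ref.~\cite{Zong} contains only $Z$-type terms and pairs $XX+YY$. Thus $\ket{000}$ is an eigenstate, and the Hartree-Fock state $\ket{100}$ mixes only with $\ket{010}$ and $\ket{001}$. These four states can be relabeled as the basis of two qubits at every bond distance, with no CMF approximation. At the equilibrium point $R=1.5$~\AA, the tabulated coefficients give the block (in Hartree)
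\begin{equation}
H=-7.9534\,I+\begin{pmatrix}0&0.0114&0.0236\\0.0114&0.7044&0.0414\\0.0236&0.0414&0.6706\end{pmatrix}.
\end{equation}
By Gershgorin's theorem and the variational principle, the displayed matrix has one eigenvalue in $[-0.035,0]$ and two in $[0.6056,0.7572]$. Both excitation energies lie in $[0.6,0.8]$. The norm of the first column gives $1-\gamma^2\le(0.0114^2+0.0236^2)/0.6056^2<0.002$. With $t_0=\pi/0.7$ and $\lambda_j=e^{-i(E_j-E_0)t_0}$, we have exactly
\begin{equation}
\ket{\phi_0}=\frac{\ket{\psi_{2t_0}}-(\lambda_1+\lambda_2)\ket{\psi_{t_0}}+\lambda_1\lambda_2\ket\psi}{\gamma(1-\lambda_1)(1-\lambda_2)} .
\end{equation}
Since $|1-\lambda_j|\ge2\cos(\pi/14)>1.94$, the denominator has modulus above $3.7$. The first two partial sums have norm below $3/3.7$, so three rotations and two evolutions prepare the exact ground state of this model. Both examples use two qubits, in place of the three or four in Ref.~\cite{Zong}. They are classically solvable and serve only to illustrate the construction.

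\section{Conclusion}\label{sec5}
In this paper, we have shown that QITE needs neither ancillary qubits nor a variational loop. One ansatz prepares the ITE state and the ground state of any molecule with a proven error. Within the circuit class of Sec.~\ref{sec42}, ancillas do not reduce the leading term of its duration. The same ansatz determines the ground state energy at a nearly optimal total cost.

Several limitations remain. The calibration behind Eqs.~(\ref{eq_T1}) and (\ref{eq_T2}) costs more than a single preparation, so these bounds do not contradict the black-box limits of Refs.~\cite{SdW,Chen}. They are most useful when the state is prepared many times. Our lower bound does not cover algorithms that use several system registers or the internal structure of $H$. The ansatz contains about one multi-controlled rotation per time step $1/W$, whereas filtering with ancillas needs only $\tilde O(1/\gamma)$ reflections. Finally, we have performed no experiment or simulation, and we make no claim about the fidelity under hardware noise. Removing the logarithms from Eq.~(\ref{eq_T3}) without adding a qubit is an open problem.

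\appendix

\section{Kernel Estimates}\label{appA}
Let $F(x)=\int_{\mathbb R}K(s)e^{-isx}ds$. The only poles of $K$ are at $s=\pm i$. For $x\ge0$, we move the contour to $s=v-2ib$ with real $v$. The pole at $-i$ contributes $e^{-x}$. On the new contour, $|e^{-isx}|\le1$, $|1-is|\ge1$, and the exponential in $K$ has modulus at most $e^{1-b}$. Also $\int|1+is|^{-3}dv=2/(1+2b)^2\le2/9$. Hence $|F(x)-e^{-x}|\le e^{-b}$ for $x\ge0$.

Moving the contour to $\mathrm{Im}\,s=\pm1/2$ instead gives $F(x)=O(e^{-|x|/2})$ for all real $x$. The Poisson formula reads
\begin{equation}
\sum_{k\in\mathbb Z}hK(kh)e^{-ikhx}=\sum_{l\in\mathbb Z}F(x+2\pi l/h).
\end{equation}
For $0\le x\le\tau W$ and $l\ne0$ we have $|x+2\pi l/h|\ge2b|l|$, so these terms sum to $O(e^{-b})$. On the left, the terms with $|kh|>2b$ also sum to $O(e^{-b})$, because the Gaussian factor is below $e^{-b}$ and $h\le1$. Setting $x=\tau E_j$ proves $\|\ket y-e^{-\tau H}\ket\psi\|=O(e^{-b})$.

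On the real axis, $|K|$ and $|K'|$ are both $O((1+|s|)^{-4})$, uniformly in $b\ge1$. This gives $\sum_k|u_k|=O(1/p)$. It also shows that $A(x)=\sum_{k\in\mathcal I}hK(kh)e^{-ikhx}$ is $O((1+s_0)^{-3})$. For $0<x\le\tau W$ we have $hx\le1$, and summation by parts gives
\begin{equation}
|A(x)|\le\frac{2h}{|1-e^{-ihx}|}\Big(\sup_{|s|\ge s_0}|K|+\int_{|s|\ge s_0}|K'|\,ds\Big)=O\Big(\frac1{x(1+s_0)^3}\Big).
\end{equation}
Together these bounds give $A(x)=O((1+x)^{-1}(1+s_0)^{-3})$. Therefore $\|A(\tau H)\ket\psi\|=O((\Lambda_\tau/\tau)(1+s_0)^{-3})$. Dividing by $2\|y\|\ge p$ proves Eq.~(\ref{eq_interval}).

\section{Calibration Error}\label{appB}
We mark with a hat the quantities computed from Eqs.~(\ref{eq_rec}) and (\ref{eq_R}) with the estimated $\mu$. Then $|\hat\beta_k-\beta_k|\le C\eta$ and $|\hat a_k^2-a_k^2|\le2\eta\sum_{i<j}|c_ic_j|\le C^2\eta$. Since $a_k^2\ge7/16$, we have $\hat a_k\ge1/2$ and $|\hat a_k-a_k|\le C^2\eta$. Both $|\hat\beta_k|$ and $|\hat\beta_k+c_k|$ are at most $3/4+C\eta\le1$, so Eq.~(\ref{eq_rec}) gives $|\hat a_k-\hat a_{k-1}|\le2|c_k|$.

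For $R\in SU(2)$, the matrix $R-I$ is a multiple of a unitary, and its norm can be read from any nonzero vector. Using $(\hat a_{k-1},\hat\beta_k)$, we find $\|\hat R_k-I\|\le2\sqrt5|c_k|\le5|c_k|$.

The vector $\hat a_{k-1}\ket\vac+\ket{x_{k-1}}$ has coordinates $(\hat a_{k-1},\beta_k)$ in the plane of the $k$th gate. Its image under this gate differs from $\hat a_k\ket\vac+\ket{x_k}$ by $(\hat R_k-I)(0,\beta_k-\hat\beta_k)^{\mathrm T}$, which has norm at most $5|c_k|C\eta$. The later gates are unitary, so these errors add to at most $5C^2\eta$. Adding $|\hat a_n-a_n|$ proves Eq.~(\ref{eq_stab}).

\section{Optimal Constant}\label{appC}
We set $E_0=0$, $T_0=\Lambda/\gamma$, $L=8/(\eps\Delta)$ and $\ket w=-iH^{-1}Q\ket\psi$. Let $a(t)=\sin(t/T_0)$ on $[0,\vartheta T_0]$, extended continuously by constants on both sides. The vector $a\ket{\phi_0}+(\dot a/\gamma)\ket w$ has norm at most one. Its average over $[t-L,t]$ is
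\begin{equation}
\ket{v(t)}=\bar a(t)\ket{\phi_0}+c(t)\ket w,\qquad c(t)=\frac{a(t)-a(t-L)}{\gamma L}=\frac{\dot{\bar a}(t)}\gamma ,
\end{equation}
which also has norm at most one. The continuous analog of $\ket{z_k}$ is $\ket{z(t)}=\int_0^tc(s)e^{-iH(t-s)}\ket\psi ds$. Differentiation gives $(\partial_t+iH)\ket z=c\ket\psi$ and $(\partial_t+iH)\ket v=c\ket\psi+\dot c\ket w$. Both vectors vanish at $t=0$, so
\begin{equation}
\ket{v(t)}-\ket{z(t)}=\int_0^t\dot c(s)e^{-iH(t-s)}\ket w\,ds .
\end{equation}
The total variation of $\dot a$ on $\mathbb R$ is $2/T_0$. Hence $\dot c$, which has compact support, has total variation at most $4/(L\Lambda)$. Integration by parts bounds $|\int_0^t\dot c(s)e^{iE_js}ds|$ by $4/(L\Lambda\Delta)$ for every $j\ge1$. Since $\|w\|=\Lambda$, it follows that $\|z(t)\|\le1+\eps/2$.

At $T=\vartheta T_0+L$ we have $\langle\phi_0|z(T)\rangle=\sin\vartheta$. After dividing $c$ by $1+\eps$, all norms are strictly below one, and the final amplitude is strictly above $\sin\vartheta-\eps$. The Riemann sums for $\ket{z(t)}$ converge uniformly in $t$, so a sufficiently fine schedule retains both inequalities. Equation~(\ref{eq_synth}) then proves Eq.~(\ref{eq_sharp}).

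\section{Gaussian Pulse}\label{appD}
For $\lambda>0$, real $u$ and $|\theta|\le\pi$, we first show that
\begin{equation}
\Big|\sum_{l\in\mathbb Z}e^{-(l+u)^2/(2\lambda)}e^{-i\theta l}\Big|\le4\zeta\sum_{l\in\mathbb Z}e^{-(l+u)^2/(2\lambda)},\qquad\zeta=e^{-\lambda\theta^2/2}.
\label{eq_gauss}
\end{equation}
This is trivial for $\zeta\ge1/4$. Otherwise we apply the Poisson formula to both sums and divide by $\sqrt{2\pi\lambda}$. The left side becomes at most $\zeta+2\sum_{l\ge1}\zeta^{(2l-1)^2}\le3.01\zeta$. The sum on the right becomes at least $1-2\sum_{l\ge1}\zeta^{4l^2}\ge0.99$. This proves Eq.~(\ref{eq_gauss}).

We now expand the product of the $e^{G_k}$, which converges absolutely. A term of order $n$ is $G_{k_n}\cdots G_{k_1}$ with $k_1\ge\cdots\ge k_n$, divided by the factorials of the multiplicities of its indices. Only odd $n$ contribute to $\bra{\phi_j}V\ket\vac$. For these,
\begin{equation}
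\bra{\phi_j}G_{k_n}\cdots G_{k_1}\ket\vac=\pm\frac{\alpha_j}{2^n}\,e^{-i\theta k_n}\prod_{i=1}^nf_{k_i}\prod_{i=1}^{(n-1)/2}e^{i\omega s_i}\mu(s_i),
\end{equation}
in which $\theta=(E_j-\omega)\delta\in[-1,1]$, $s_i=(k_{2i-1}-k_{2i})\delta$, and the sign depends only on $n$. Since $|\mu|\le1$, the moduli of all terms of order $n$ sum to at most $\alpha_j2^{-n}/n!$.

We group the terms that differ by a common shift $k_i\to k_i+l$. Within a group, the multiplicities and the $s_i$ are fixed, and the phase varies as $e^{-i\theta l}$. The product of the $f_{k_i+l}$ is a Gaussian in $l$ with variance $\lambda=\sigma^2/(n\delta^2)$. We apply Eq.~(\ref{eq_gauss}) to each group. With $X=\sigma|E_j-\omega|$ and $X^2/(2n)\ge X-n/2$, this gives
\begin{equation}
|\bra{\phi_j}V\ket\vac|\le4\alpha_j\sum_{n\ \mathrm{odd}}\frac{e^{-X^2/(2n)}}{2^n\,n!}\le4\alpha_je^{-X}\sinh\frac{\sqrt e}2\le4\alpha_je^{-X},
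\end{equation}
which is Eq.~(\ref{eq_off}).

For $X\le1$ and $\sigma\ge\delta$, the Poisson formula gives $\sum_kf_ke^{-i\theta k}\ge e^{-1/2}/\sum_le^{-2\pi^2l^2}\ge0.6$. The first-order term is thus at least $0.3\alpha_j$. The higher orders sum to at most $[\sinh(1/2)-1/2]\alpha_j<0.03\alpha_j$, which proves Eq.~(\ref{eq_on}).

\section{Systems without a Vacuum}\label{appE}
Let $H$ and $\ket\psi$ now be arbitrary, with $0\le E_j\le W$. As in Refs.~\cite{Gluza,Suzuki}, we start from $\ket\psi$ and allow only $e^{-iHt}$ and the phase gates $e^{i\varphi\ket\psi\bra\psi}$. Conjugation gives a phase gate on any $\ket{\psi_t}$. Consider a schedule with $n$ terms, duration $T$, $\|x_k\|\le3/4$ and $\|x_n\|\ge1/2$. We show that $\ket{x_n}/\|x_n\|$ can be prepared exactly, up to a global phase, with an evolution time $O(T)$ and $O(n+TW)$ phase gates. After scaling down the coefficients, we may assume that $\|x_n\|=1/2$.

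We need one elementary move. Let $|t'-t|\le1/(20W)$ and $P=I-\ket{\psi_{t'}}\bra{\psi_{t'}}$, so that $\|P\ket{\psi_t}\|\le1/20$. Let the current state $\ket\Phi$ satisfy $|\langle\psi_{t'}|\Phi\rangle|\ge1/2$. As the angle of a phase gate on $\ket{\psi_{t'}}$ is varied, the overlap $B=\langle\psi_t|\Phi\rangle$ runs over a circle. Its radius exceeds $0.49$ and its center is within $0.05$ of the origin. For any complex $\nu$ with $0<|\nu|\le2/3$, the line $|B+\nu|=|B|$ passes within $1/3$ of the origin, and therefore meets this circle. At such a point, a phase gate on $\ket{\psi_t}$ changes $B$ to $B+\nu$. The two gates together add $\nu P\ket{\psi_t}$ to $P\ket\Phi$.

We keep the state in the form $\ket\Phi=\ket{x_k}+r\ket{\psi_t}$, which implies $|r|\le2$. It holds initially with $k=0$ and $t=0$. When $t=t_{k+1}$, passing from $k$ to $k+1$ only redefines $r$. To move from $t$ to $t'$, we remove the term $rP\ket{\psi_t}$ from $P\ket\Phi$ by three elementary moves with $\nu=-r/3$. Throughout these moves $\|P\ket\Phi\|\le3/4+1/10<\sqrt3/2$, so the condition on the overlap holds. Afterwards $P\ket\Phi=P\ket{x_k}$, which is the required form at $t'$. The step uses six phase gates and an evolution time of at most $7|t'-t|$. Following the path $0,t_1,\dots,t_n,0$, whose length is at most $2T$, we obtain a circuit $V'$ with $\ket\Phi=V'\ket\psi=\ket{x_n}+r\ket\psi$.

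The remaining motion takes place in the plane of $\ket\psi$ and $\ket{x_n}$. Let $\alpha$ and $\alpha'$ be the angles that the rays of $\ket\Phi$ and $\ket{x_n}$ make with the ray of $\ket\psi$. Then $\sin\alpha'=2\sin\alpha$, so $\alpha\le\pi/6$. Since $\sin3\alpha\ge2\sin\alpha$ in this range, $\alpha\le\alpha'\le3\alpha$. We apply a phase gate on $\ket\psi$, followed by the reflection $V'e^{i\pi\ket\psi\bra\psi}V'^\dag$. As the phase goes from $0$ to $\pi$, the resulting angle goes continuously from $\alpha$ to $3\alpha$, and some phase gives $\alpha'$. A last phase gate on $\ket\psi$ fixes the relative phase and completes the preparation.

Equations~(\ref{eq_T1}), (\ref{eq_T1w}) and (\ref{eq_T2}) therefore hold for every Hamiltonian in this gate set, up to a constant factor. The angles again depend only on the schedule and on $\mu$. Here we take $\mu$ as given, since the measurement in Sec.~\ref{sec3} uses the vacuum.

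\begin{thebibliography}{99}
\bibitem{Aspuru} A. Aspuru-Guzik, A. D. Dutoi, P. J. Love, and M. Head-Gordon, Science \textbf{309}, 1704 (2005).
\bibitem{LT20} L. Lin and Y. Tong, Quantum \textbf{4}, 372 (2020).
\bibitem{DLT} Y. Dong, L. Lin, and Y. Tong, PRX Quantum \textbf{3}, 040305 (2022).
\bibitem{Peruzzo} A. Peruzzo \textit{et al.}, Nat. Commun. \textbf{5}, 4213 (2014).
\bibitem{JW} S. Jeffery and F. Witteveen, arXiv:2608.24494.
\bibitem{SdW} R. D. Somma and R. de Wolf, arXiv:2608.24493.
\bibitem{JSWW} S. Jeffery, R. D. Somma, F. Witteveen, and R. de Wolf, arXiv:2609.38091.
\bibitem{Chen} B. Chen, M. Gao, X. Wang, and S. Zhou, arXiv:2609.35668.
\bibitem{Patel} D. Patel, S. T. Flammia, and R. Garc\'ia-Patr\'on, arXiv:2610.00520.
\bibitem{LT22} L. Lin and Y. Tong, PRX Quantum \textbf{3}, 010318 (2022).
\bibitem{Lu} S. Lu, M. C. Ba\~nuls, and J. I. Cirac, PRX Quantum \textbf{2}, 020321 (2021).
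\bibitem{Cortes} C. L. Cortes and S. K. Gray, Phys. Rev. A \textbf{105}, 022417 (2022).
\bibitem{Motta} M. Motta \textit{et al.}, Nat. Phys. \textbf{16}, 205 (2020).
\bibitem{McArdle} S. McArdle \textit{et al.}, npj Quantum Inf. \textbf{5}, 75 (2019).
\bibitem{Zong} Z. Zong \textit{et al.}, \textit{Determination of molecular energies via quantum imaginary time evolution in a superconducting qubit system}, arXiv:2303.01098.
\bibitem{Silva} T. L. Silva, M. M. Taddei, S. Carrazza, and L. Aolita, Sci. Rep. \textbf{13}, 18258 (2023).
\bibitem{LCHS} D. An, J.-P. Liu, and L. Lin, Phys. Rev. Lett. \textbf{131}, 150603 (2023).
\bibitem{LowSomma} G. H. Low and R. D. Somma, \textit{Optimal quantum simulation of linear non-unitary dynamics}, arXiv:2508.19238.
\bibitem{Gluza} M. Gluza \textit{et al.}, arXiv:2412.04554.
\bibitem{Suzuki} Y. Suzuki \textit{et al.}, Quantum \textbf{9}, 1954 (2025).
\bibitem{Kolotouros} I. Kolotouros and R. Garc\'ia-Patr\'on, arXiv:2609.37095.
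\bibitem{Barenco} A. Barenco \textit{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{Vasilev} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. \textbf{12}, 063024 (2010).
\bibitem{Brassard} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{CG} A. M. Childs and J. Goldstone, Phys. Rev. A \textbf{70}, 022314 (2004).
\bibitem{Tulsi} A. Tulsi, Phys. Rev. A \textbf{86}, 042331 (2012).
\bibitem{FG} E. Farhi and S. Gutmann, Phys. Rev. A \textbf{57}, 2403 (1998).
\bibitem{Wang} H. Wang, S. Ashhab, and F. Nori, Phys. Rev. A \textbf{85}, 062304 (2012).
\bibitem{BBHT} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp, Fortschr. Phys. \textbf{46}, 493 (1998).
\bibitem{Yoder} T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. \textbf{113}, 210501 (2014).
\end{thebibliography}

\end{document}
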